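\documentclass[a4paper, 12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage{thmtools, thm-restate}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{mydef}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}{Corollary}
\newtheorem*{question}{Question}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}

\begin{document}

\title{Montesinos summands of quasi-alternating links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Montesinos summand of a quasi-alternating link is quasi-alternating, with no assumption on the other summands. This classifies the quasi-alternating connected sums of Montesinos links, and the formal L-spaces among connected sums of Seifert fibered spaces over $S^2$. The proof shows that Greene's lattice obstruction is inherited by arbitrary summands, although a definite filling of a connected sum need not provide one for either summand.
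\end{abstract}

\maketitle

\section{Introduction}

In their study of the Heegaard Floer homology of double branched covers, Ozsv\'ath-Szab\'o \cite{OS05} enlarged the class of non-split alternating links as follows.

\begin{mydef}
The quasi-alternating links are those generated by two rules.
\begin{itemize}
\item The unknot is quasi-alternating.
\item Let $L_0$ and $L_1$ be the two smoothings of a crossing in some diagram of $L$. If both are quasi-alternating and $\det(L) = \det(L_0) + \det(L_1)$, then $L$ is quasi-alternating.
\end{itemize}
\end{mydef}

Write $\Sigma(L)$ for the double cover of $S^3$ branched over $L$. Three features of a quasi-alternating link $L$ will concern us.
\begin{enumerate}[(i)]
\item Its Khovanov homology and knot Floer homology are thin \cite{MO08}.
\item $\Sigma(L)$ is an L-space \cite[Proposition 3.3]{OS05}.
\item $\Sigma(L)$ bounds simply connected definite $4$-manifolds of both signs (\cite[Proof of Lemma 3.6]{OS05}, see Lemma \ref{lem:triad} below).
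\end{enumerate}

An induction shows that a connected sum of quasi-alternating links is quasi-alternating, see Champanerkar-Kofman \cite{CK09}. For alternating links the converse also holds, by Menasco's theorem \cite{Men84}. This raises the following question, which to our knowledge is open.

\begin{question}
If $L \# J$ is quasi-alternating, must $L$ be quasi-alternating?
\end{question}

The definition gives no control over the position of a crossing relative to the summing sphere, so there is no evident induction. The answer is yes when $\det(L \# J) \le 7$, by the classification of Lidman-Sivek \cite{LS17}. Properties (i) and (ii) pass to summands by the K\"unneth formula. However, Greene \cite{Gre10} showed that the Montesinos knot $11n_{50}$ has both properties and is not quasi-alternating.

Greene's obstruction combines (iii) with Donaldson's theorem \cite{Don87}. It says that if $L$ is quasi-alternating, then the intersection lattice of any definite filling of $\Sigma(L)$ embeds in a diagonal lattice with torsion-free cokernel. He used it to settle the case of pretzel links. For Montesinos links, sufficient conditions were found by Qazaqzeh-Chbili-Qublan \cite{QCQ15} and Champanerkar-Ording \cite{CO15}. Issa \cite{Iss18} proved them necessary, by showing that (ii) and Greene's obstruction rule out all the remaining links.

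These arguments need a definite cap for $\Sigma(L)$. If we know only that $L \# J$ is quasi-alternating, we have a cap for $\Sigma(L) \# \Sigma(J)$, and there may be no definite way to fill in $\Sigma(J)$. For instance, if $P$ is the Poincar\'e sphere then $P \# {-P}$ bounds a homology ball, while $P$ bounds the $E_8$ plumbing. Our main result gets around this difficulty.

\begin{restatable}{thm}{mainthm}\label{thm:main}
Let $L$ be a Montesinos link and let $J$ be any link. If a connected sum $L \# J$ is quasi-alternating, then $L$ is quasi-alternating. In particular, a connected sum of Montesinos links is quasi-alternating if and only if every summand is.
\end{restatable}

Together with the list of \cite{Iss18}, recalled in Section \ref{sec:prelim}, this is an explicit classification. We do not answer the Question for all $L$. What we prove for all $L$ is that Greene's obstruction is inherited.

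Call a rational homology sphere $Y$ \emph{recurrent} if there is a simply connected negative definite cobordism from $Y$ to itself. Every connected summand of a rational homology sphere with property (iii) is recurrent (Lemma \ref{lem:summand}).

\begin{restatable}{thm}{latticethm}\label{thm:lattice}
Let $Y$ be a recurrent rational homology sphere, and let $X$ be a negative definite $4$-manifold with $\partial X = Y$. Then the intersection lattice of $X$ embeds in a standard diagonal lattice with torsion-free cokernel.
\end{restatable}

Theorem \ref{thm:lattice} should be regarded as a variant of Taubes' diagonalisation theorem for end-periodic $4$-manifolds \cite{Tau87}, which shows in particular that $P$ is not recurrent. For integer homology spheres, results of this kind have been refined by Daemi \cite{Dae20} and Nozaki-Sato-Taniguchi \cite{NST24}.

Issa also proved that a Montesinos link is quasi-alternating exactly when its double branched cover is an L-space with definite fillings of both signs having $H_1 = 0$. The example $P \# {-P}$ shows that this fails for connected sums, since the only quasi-alternating link of determinant $1$ is the unknot. Replacing $H_1$ by $\pi_1$ repairs the statement.

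\begin{restatable}{corol}{covercorol}\label{cor:cover}
A connected sum $L$ of Montesinos links is quasi-alternating if and only if $\Sigma(L)$ is an L-space which bounds simply connected definite $4$-manifolds of both signs.
\end{restatable}

The Question has a counterpart for the formal L-spaces of Greene and Levine \cite{GL16}, a class of $3$-manifolds containing the double branched covers of quasi-alternating links.

\begin{restatable}{corol}{formalcorol}\label{cor:formal}
For an L-space $Y$ which is Seifert fibered over $S^2$, the following are equivalent:
\begin{enumerate}[(1)]
\item $Y$ is a formal L-space;
\item $Y$ is a connected summand of a formal L-space;
\item $Y$ is recurrent.
\end{enumerate}
Hence a connected sum of Seifert fibered spaces over $S^2$ is a formal L-space if and only if every summand is.
\end{restatable}

This covers all connected sums of spherical space forms.

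A second obstruction is due to Greene and Watson \cite{GW13}, who bounded the correction terms of $\Sigma(L)$ in terms of $\det(L)$ for quasi-alternating $L$. Up to an overall shift, their bound is also inherited, with a constant that does not involve the other summand.

\begin{restatable}{corol}{dcorol}\label{cor:d}
For every $D \ge 1$ there is a constant $C(D)$ with the following property. If $Y$ is a connected summand of a formal L-space and $|H_1(Y)| = D$, then any two correction terms of $Y$ differ by at most $C(D)$.
\end{restatable}

We prove Theorem \ref{thm:lattice} by reducing it to a statement about integer homology spheres. Let $W$ be a simply connected negative definite cobordism from $Y$ to $Y$, and stack copies of $W$ indexed by $\Z$. Donaldson's theorem, applied to a cyclic quotient, shows that the second homology of the stack has an orthonormal basis. The basis vectors may straddle a given copy of $Y$. We therefore add handles to $Y$ inside the stack until every basis vector lies on one side or the other, and show that the new cross-section $Z$ is an integer homology sphere.

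The same handles enlarge $X$ to a definite filling of $Z$. If the form of this filling were not diagonalisable, theorems of Fr{\o}yshov and Daemi would give an $SU(2)$ representation which the simple connectivity of $W$ forbids.

\section{Preliminaries}\label{sec:prelim}

Manifolds are smooth and oriented, and homology has integer coefficients. Apart from the infinite stacks in Section \ref{sec:results}, all $4$-manifolds are compact and connected. A $4$-manifold with $b_2 = 0$ counts as definite of both signs. A cobordism from $Y$ to $Y'$ has boundary $-Y \sqcup Y'$. Thus a cobordism from $Y$ to $Y$ is also one from $-Y$ to $-Y$, and recurrence does not depend on the orientation of $Y$.

For a negative definite $X$ we give $H_2(X)/\Tors$ the positive definite pairing $\ip{x}{y} = -x \cdot y$, and write $|x|^2 = \ip{x}{x}$. An isometric embedding of lattices is \emph{primitive} if its cokernel is torsion-free. Gluing negative definite manifolds along rational homology spheres gives a negative definite manifold, whose rational second homology is the orthogonal sum of those of the pieces.

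We will use two consequences of duality for a $4$-manifold $V$ with $H_1(V) = 0$. First, $H_2(V)$ is free and
\begin{equation}\label{eq:dual}
H_2(V, \partial V) \cong \Hom(H_2(V), \Z)
\end{equation}
through the intersection pairing. Second, if $V$ is a cobordism between connected manifolds $Y$ and $Y'$, then $H_2(V, Y) \cong H^2(V, Y')$ is free, because $H_1(V, Y') = 0$.

For Montesinos links we use the conventions of \cite{Iss18}. Such a link can be written
$$L = M\Big(e; \frac{\alpha_1}{\beta_1}, \ldots, \frac{\alpha_p}{\beta_p}\Big),$$
with $e \in \Z$ and coprime integers $\alpha_i > \beta_i > 0$. Put $b_i = \beta_i/\alpha_i$ and $\varepsilon(L) = e - \sum_i b_i$. Then $\det(L) = \alpha_1 \cdots \alpha_p\,|\varepsilon(L)|$. Mirroring replaces $e$ by $p - e$ and each $b_i$ by $1 - b_i$, so it negates $\varepsilon$. Every Seifert fibered space over $S^2$ is the double branched cover of a Montesinos link.

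Set $r_i = 1 - b_i$ and expand
$$\frac{1}{r_i} = [a^i_1, \ldots, a^i_{h_i}] = a^i_1 - \frac{1}{[a^i_2, \ldots, a^i_{h_i}]}, \qquad a^i_j \ge 2.$$
Let $X_L$ be the plumbing of disk bundles over spheres on the star-shaped tree with central weight $e - p$, whose $i$th leg has weights $-a^i_1, \ldots, -a^i_{h_i}$ reading outwards. Then $\partial X_L = \Sigma(L)$, and $X_L$ is negative definite when $\varepsilon(L) < 0$ \cite[Theorem 5.2]{NR78}.

We quote two results about a Montesinos link $L$ with $\det(L) \ne 0$.
\begin{enumerate}
\item[(M1)] \cite[Theorem 1]{Iss18} The link $L$ is quasi-alternating exactly in the following cases: $e < 1$; $e > p - 1$; $e = 1$ and $b_i + b_j > 1$ for some $i \ne j$; $e = p - 1$ and $b_i + b_j < 1$ for some $i \ne j$. Sufficiency is due to \cite{QCQ15, CO15}.
\item[(M2)] \cite[Lemma 1]{Iss18} If $p \ge 3$, $e \le p - 2$ and $\varepsilon(L) > 0$, then $\Sigma(L)$ is not an L-space.
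\end{enumerate}

Finally, we need Fr{\o}yshov's instanton invariant $h(Z) \in \Z$ and Daemi's invariant $\Gamma_Z \colon \Z \to [0, \infty]$ of an integer homology sphere $Z$. Only the following properties are used.
\begin{enumerate}
\item[(I1)] \cite[Theorem 3]{Fro02} If $Z$ bounds a negative definite $4$-manifold whose intersection form is not diagonalisable over $\Z$, then $h(Z) > 0$.
\item[(I2)] \cite{Dae20} If $h(Z) > 0$, then $\Gamma_Z(1) < \infty$.
\item[(I3)] \cite{Dae20} If $C$ is a negative definite cobordism from $Z$ to an integer homology sphere $Z'$ with $b_1(C) = 0$, then $\Gamma_{Z'}(1) \le \Gamma_Z(1) - \eta(C)$ for a constant $\eta(C) \ge 0$. This constant is positive unless some representation $\pi_1(C) \to SU(2)$ is non-trivial on both $\pi_1(Z)$ and $\pi_1(Z')$.
\end{enumerate}

\section{Results}\label{sec:results}

We first explain how recurrence arises, then find the integer homology sphere $Z$, and then turn to Montesinos links.

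A \emph{triad} $(Y, Y_0, Y_1)$ consists of the Dehn fillings of a $3$-manifold $M$ with torus boundary along three slopes at pairwise distance one. Call it \emph{additive} if all three fillings are rational homology spheres and $|H_1(Y)| = |H_1(Y_0)| + |H_1(Y_1)|$. The next lemma is the argument of \cite[Proof of Lemma 3.6]{OS05}, which we repeat in order to keep track of $\pi_1$.

\begin{lemma}\label{lem:triad}
Let $(Y, Y_0, Y_1)$ be an additive triad. If $Y_0$ and $Y_1$ each bound simply connected definite $4$-manifolds of both signs, then so does $Y$.
\end{lemma}

\begin{proof}
There is a homomorphism $\phi \colon H_1(\partial M) \to \Z$ such that the filling along a slope $\gamma$ has first homology of order $|\phi(\gamma)|$. Orient the three slopes so that $\gamma = \gamma_0 + \gamma_1$. Additivity says that $\phi(\gamma_0)$, $\phi(\gamma_1)$ and $\phi(\gamma)$ have the same sign.

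For $i = 0, 1$ there is a cobordism from $Y_i$ to $Y$ consisting of one $2$-handle. For a suitable orientation of $\partial M$, the sign of its rank one intersection form is that of $(\gamma_i \cdot \gamma)\,\phi(\gamma)/\phi(\gamma_i)$. Since $\gamma_0 \cdot \gamma = -\gamma_1 \cdot \gamma$, one of these cobordisms is positive definite and the other is negative definite. Attach each to a simply connected filling of $Y_i$ of the same sign. Adding a $2$-handle preserves simple connectivity.
\end{proof}

In the second rule defining quasi-alternating links, $(\Sigma(L), \Sigma(L_0), \Sigma(L_1))$ is an additive triad \cite{OS05}. So property (iii) follows by induction, starting from $S^3 = \partial B^4$.

\begin{lemma}\label{lem:summand}
If a rational homology sphere $Y \# Y'$ bounds simply connected definite $4$-manifolds of both signs, then $Y$ is recurrent.
\end{lemma}

\begin{proof}
Take simply connected negative definite fillings of $Y \# Y'$ and of $-(Y \# Y')$. Attach a $3$-handle to each along the summing sphere. The results are simply connected and negative definite, with boundaries $Y \sqcup Y'$ and $-Y \sqcup -Y'$. Glue them along $Y'$.
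\end{proof}

Until the end of Lemma \ref{lem:cut}, fix a rational homology sphere $Y$ and a simply connected negative definite cobordism $W$ from $Y$ to $Y$. Glue copies $W_i$ of $W$, for $i \in \Z$, end to end to form a simply connected manifold $W_\infty$. Let $t$ be the translation taking $W_i$ to $W_{i+1}$, and write $W_{<j} = \bigcup_{i<j} W_i$.

Put $H = H_2(W_\infty)$. This group is torsion-free, being a direct limit of free groups, and $H \otimes \Q$ is the orthogonal sum of the spaces $H_2(W_i) \otimes \Q$. The \emph{support} of a class is the finite set of indices at which it has a non-zero component. The group $H_2(W_\infty, W_{<j})$ is also a direct limit of free groups. Hence $H_2(W_{<j})$ is precisely the subgroup of $H$ consisting of classes supported in $(-\infty, j)$.

Donaldson's theorem was applied to finite cyclic covers of definite $4$-manifolds by Friedl-Hambleton-Melvin-Teichner \cite{FHMT07}. Kawauchi \cite{Kaw14} used it to split such manifolds topologically when $\pi_1 = \Z$. The following is the version of this idea that we need.

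\begin{lemma}\label{lem:basis}
The lattice $H$ has an orthonormal basis $E$. Each index lies in the support of only finitely many elements of $E$, and these supports have uniformly bounded diameter.
\end{lemma}

\begin{proof}
Let $D = |H_1(Y)|$ and $k = D^2 + 1$. The quotient $N = W_\infty / \langle t^k \rangle$ is a closed negative definite $4$-manifold with $\pi_1(N) = \Z$. So $H_2(N)$ is free, and by \cite{Don87} it has an orthonormal basis. Since $H_1(W_\infty) = 0$, the Wang sequence gives
$$H_2(N) = H / (t^k - 1) H.$$

We claim that every unit vector $x \in H_2(N)$ is the image of a unit vector of $H$. Write $x = \sum_{i \in \Z/k} x_i$ with $x_i \in H_2(W_i) \otimes \Q$. By Mayer-Vietoris, $D x_i \in H_2(W_i)$, so $|x_i|^2 \ge 1/D^2$ whenever $x_i \ne 0$. As $\sum |x_i|^2 = 1$ and $k > D^2$, some $x_j$ vanishes. By \eqref{eq:dual}, the image of $x$ in $H_2(W_j, \partial W_j)$ is then zero, so $x$ comes from $N \setminus \operatorname{int} W_j$. This submanifold lifts diffeomorphically to $W_\infty$, which proves the claim.

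Let $E$ contain one vector from each pair $\pm x$ of unit vectors in $H$. The pairing is integral and positive definite, so $E$ is orthonormal. By Bessel's inequality, any class pairs non-trivially with only finitely many elements of $E$. Thus $H = H' \oplus H''$, where $H'$ is the span of $E$ and $H''$ is its orthogonal complement. Both summands are invariant under $t$.

By the claim, $H'$ surjects onto $H/(t^k - 1)H$. Hence $H'' = (t^k - 1) H''$, and so $H'' = (t^k - 1)^m H''$ for every $m$. A non-zero element of $(t^k - 1)^m H$ has support of diameter at least $km$. Therefore $H'' = 0$.

An element of $E$ whose support contains $i$ pairs non-trivially with one of finitely many generators of $H_2(W_i)$, so there are finitely many such elements. Up to sign, every element of $E$ is a translate of one whose support contains $0$. This bounds the diameters.
\end{proof}

Next we realise a prescribed subgroup by a sub-cobordism. The handle moves are those used in the splitting theorem of Stong \cite{Sto95} and in \cite{CFHS96}.

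\begin{lemma}\label{lem:handles}
Let $V$ be a simply connected cobordism from $Y$ to $Y$, and let $G$ be a direct summand of $H_2(V, Y)$, where $Y$ is the incoming end. Then $V = A \cup_Z B$, with $A$ a cobordism from $Y$ to a connected $3$-manifold $Z$ and $B$ a cobordism from $Z$ to $Y$, such that
\begin{enumerate}[(1)]
\item $\pi_1(Y) \to \pi_1(A)$ is surjective, and
\item $H_2(A, Y) \to H_2(V, Y)$ is an isomorphism onto $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Build $V$ on $Y \times [0,1]$ with handles of index $1$, $2$ and $3$. After the $1$-handles are attached, the fundamental group is $\pi_1(Y) * \langle g_1, \ldots, g_m \rangle$. Since $V$ is simply connected, each $g_i$ is a product of conjugates of the attaching circles of the $2$-handles and their inverses.

For each $i$, introduce a cancelling pair of a $2$-handle and a $3$-handle. Slide the new $2$-handle over the old ones, following this product, until its attaching circle represents $g_i$. Let $A_0$ be the union of $Y \times [0,1]$, the $1$-handles and the $m$ new $2$-handles. Then $\pi_1(Y) \to \pi_1(A_0)$ is an isomorphism and $H_*(A_0, Y) = 0$.

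Let $F$ be the free abelian group on the remaining $2$-handles. It surjects onto $H_2(V, A_0) = H_2(V, Y)$, and the surjection splits because the target is free. Hence a basis of $G$ lifts to part of a basis of $F$. Any change of basis of $F$ can be achieved by sliding, reordering and reorienting these handles. So we may assume that the lifted basis elements are themselves $2$-handles. Add them to $A_0$ to obtain $A$.
\end{proof}

The next lemma is the main step.

\begin{lemma}\label{lem:cut}
There exist an integer homology sphere $Z$ and negative definite cobordisms $A$ from $Y$ to $Z$ and $B$ from $Z$ to $Y$, such that $H_1(A) = H_1(B) = 0$ and $\pi_1(Y) \to \pi_1(A)$ is surjective.
\end{lemma}

\begin{proof}
Take $E$ as in Lemma \ref{lem:basis}, and let $n \ge 1$ bound the diameters of the supports of its elements. Let $E^-$ be the set of elements of $E$ supported in $(-\infty, n)$, and let $S$ be its span. Every element of $E \setminus E^-$ is supported in $[0, \infty)$, and so is orthogonal to $H_2(W_{<0})$. Therefore
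$$H_2(W_{<0}) \subset S \subset H_2(W_{<n}).$$

Put $V = W_0 \cup \cdots \cup W_{n-1}$. By excision and $H_1(W_{<0}) = 0$,
$$H_2(V, Y) = H_2(W_{<n}) / H_2(W_{<0}).$$
Since $H/S$ is torsion-free, $G = S / H_2(W_{<0})$ is a direct summand of $H_2(V, Y)$. Apply Lemma \ref{lem:handles} to write $V = A \cup_Z B$, and set $U = W_{<0} \cup A$. The exact sequence of the pair $(U, W_{<0})$ shows that inclusion identifies $H_2(U)$ with $S$.

We now show that $H_1(Z) = 0$. Let $z \in H_1(Z)$. The manifold $W_{-1} \cup A$ is simply connected by Lemma \ref{lem:handles}(1), so $z = \partial \zeta$ for some $\zeta \in H_2(W_{-1} \cup A, Z)$. Intersection with $\zeta$ defines a homomorphism $S = H_2(U) \to \Z$. This homomorphism vanishes on $H_2(W_{<-1})$, which contains all but finitely many elements of the orthonormal basis $E^-$. It is therefore given by intersection with some class $x \in S$.

Choose $m \ge 1$ so large that $x$ is carried by the compact simply connected manifold
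$$K = W_{-m} \cup \cdots \cup W_{-1} \cup A.$$
The class $\zeta - x \in H_2(K, \partial K)$ has zero intersection with all of $H_2(K)$, so it vanishes by \eqref{eq:dual}. Its boundary in $H_1(\partial K) = H_1(Y) \oplus H_1(Z)$ is $(0, z)$. Hence $z = 0$, and $Z$ is an integer homology sphere.

Mayer-Vietoris now gives $H_1(A) \oplus H_1(B) = H_1(V) = 0$. It also gives an orthogonal splitting $H_2(V) = H_2(A) \oplus H_2(B)$, so $A$ and $B$ are negative definite.
\end{proof}

\latticethm*

\begin{proof}
Let $W$ be a simply connected negative definite cobordism from $Y$ to $Y$, and take $Z$, $A$ and $B$ from Lemma \ref{lem:cut}. Then
$$C = B \cup_Y W \cup_Y A$$
is a negative definite cobordism from $Z$ to $Z$ with $H_1(C) = 0$. Its outgoing end lies in $W \cup A$, which is simply connected because $\pi_1(Y)$ surjects onto $\pi_1(A)$. So every representation of $\pi_1(C)$ is trivial on the outgoing end, and $\eta(C) > 0$ by (I3).

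The inequality $\Gamma_Z(1) \le \Gamma_Z(1) - \eta(C)$ now forces $\Gamma_Z(1) = \infty$. By (I2), $h(Z) \le 0$. By (I1), the negative definite filling $X \cup_Y A$ of $Z$ has diagonalisable intersection form.

Consider the exact sequence
$$H_2(X) \longrightarrow H_2(X \cup A) \longrightarrow H_2(A, Y).$$
The last group is free, since $H_1(A) = 0$. Thus the first map has torsion-free cokernel. Modulo torsion it is an isometric embedding with the same cokernel, as required.
\end{proof}

To apply this to Montesinos links we need the lattice statement established in the proof of \cite[Theorem 1]{Iss18}, where it is deduced from results of Lecuona-Lisca \cite{LL11}. Since it is not stated there separately, we include a proof. We use the projection estimate of Issa-McCoy \cite{IM20}, in the following form.

\begin{lemma}\label{lem:chain}
Let $v_1, \ldots, v_h$ be a basis of a lattice with $|v_j|^2 = a_j \ge 2$, $\ip{v_j}{v_{j+1}} = -1$ and all other pairings zero. Let $1/r = [a_1, \ldots, a_h]$, and let $\omega$ be the first element of the dual basis. Then every $x$ in the dual lattice satisfies
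\begin{enumerate}[(a)]
\item $|x|^2 \ge |\ip{x}{\omega}|$, and
\item $|x|^2 \ge r$ if $\ip{x}{v_1} \ne 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\omega|^2 = r \in (0,1)$. If $h = 1$ then $x$ is an integer multiple of $\omega$, and both claims are clear.

Suppose $h > 1$ and argue by induction. Let $r'$ and $\omega'$ belong to the chain $v_2, \ldots, v_h$, and let $x'$ be the projection of $x$ to the span of that chain. The vector $u = v_1 + \omega'$ is orthogonal to $v_2, \ldots, v_h$. It satisfies $|u|^2 = a_1 - r' = 1/r$ and $\omega = ru$. Put $k = \ip{x}{v_1} \in \Z$, $s = \ip{x'}{\omega'}$ and $y = k + s$. Then
$$|x|^2 = |x'|^2 + r y^2, \qquad \ip{x}{\omega} = ry.$$
Both claims follow if $|y| \ge 1$. So assume that $\tau = 1 - |y|$ is positive.

We have $|s| = |y - k| \ge \min(|y|, \tau) \ge |y|\tau$. By (a) for $x'$,
$$|x|^2 \ge |y|\tau + r y^2 \ge r|y|,$$
which is (a).

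For (b), suppose $k \ne 0$, so that $|s| \ge \tau$. We must show $|x'|^2 \ge r(1 - y^2) = r\tau(2 - \tau)$. If $\ip{x'}{v_2} = 0$, then (b) for the vectors $x' \pm \omega'$ gives $|x'|^2 \ge 2|s| \ge 2\tau$, which suffices. Otherwise (a) and (b) for $x'$ give $|x'|^2 \ge \mu$, where $\mu = \max(r', \tau) \le 1$. In that case
$$\tau(2 - \tau) \le \mu(2 - \mu) \le \mu(a_1 - r') = \mu/r,$$
and we are done.
\end{proof}

\begin{lemma}\label{lem:montesinos}
Let $L$ be a Montesinos link. If $\Sigma(L)$ is a recurrent L-space, then $L$ is quasi-alternating.
\end{lemma}

\begin{proof}
Suppose that $L$ is not quasi-alternating. The hypotheses are unaffected by mirroring and $\det(L) \ne 0$, so we may assume $\varepsilon(L) < 0$.

By (M1), $1 \le e \le p - 1$. If $p = 2$, then (M1) forces $e = 1$ and $b_1 + b_2 = 1$, contradicting $\varepsilon(L) \ne 0$. So $p \ge 3$. Applying (M2) to the mirror of $L$ gives $p - e \ge p - 1$, that is, $e = 1$. Using (M1) once more, $b_i + b_j \le 1$ for all $i \ne j$. Equivalently,
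$$r_i + r_j \ge 1 \quad \text{for all } i \ne j.$$

The plumbing $X_L$ is negative definite, so Theorem \ref{thm:lattice} gives a primitive embedding $H_2(X_L) \subset \Z^N$. The central vertex has square length $p - 1$, so at most $p - 1$ of its coordinates are non-zero. The first vertex of each of the $p$ legs pairs non-trivially with it. Hence some standard basis vector $f$ of $\Z^N$ pairs non-trivially with the first vertices of two different legs, say the $i$th and the $j$th.

Let $x_i$ and $x_j$ be the projections of $f$ to the rational spans of these two legs. They are orthogonal, and lie in the respective dual lattices. By Lemma \ref{lem:chain},
$$1 = |f|^2 \ge |x_i|^2 + |x_j|^2 \ge r_i + r_j \ge 1.$$
So $f = x_i + x_j$ and $|x_i|^2 = r_i$. As the embedding is primitive, $f$ lies in $H_2(X_L)$. Its coefficients in the vertex basis are thus integers, and so $x_i \in H_2(X_L)$ as well. This is impossible, because $0 < r_i < 1$.
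\end{proof}

\mainthm*

\begin{proof}
By (ii), $\Sigma(L \# J) = \Sigma(L) \# \Sigma(J)$ is an L-space. The rank of $\widehat{HF}$ is multiplicative under connected sum and is at least the order of $H_1$ \cite{OS04}. Hence $\Sigma(L)$ is an L-space. By (iii) and Lemma \ref{lem:summand}, it is recurrent. Lemma \ref{lem:montesinos} now shows that $L$ is quasi-alternating.

The second statement follows, since connected sums of quasi-alternating links are quasi-alternating.
\end{proof}

\covercorol*

\begin{proof}
The conditions are necessary by (ii) and (iii). Conversely, if they hold, then as in the preceding proof the double branched cover of each summand is a recurrent L-space. Each summand is then quasi-alternating by Lemma \ref{lem:montesinos}, and hence so is $L$.
\end{proof}

The last two corollaries concern the following class, introduced in \cite{GL16}.

\begin{mydef}
The formal L-spaces are the $3$-manifolds generated from $S^3$ by the following rule: if $(Y, Y_0, Y_1)$ is an additive triad and $Y_0$, $Y_1$ are formal L-spaces, then so is $Y$.
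\end{mydef}

Formal L-spaces are L-spaces, by the surgery exact triangle. They bound simply connected definite $4$-manifolds of both signs, by Lemma \ref{lem:triad}. Summing all three members of an additive triad with a fixed rational homology sphere gives another additive triad, so the class is closed under connected sum.

\formalcorol*

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Lemma \ref{lem:summand}. Assume (3), and write $Y = \Sigma(L)$ with $L$ a Montesinos link. Then $L$ is quasi-alternating by Lemma \ref{lem:montesinos}, so $Y$ is a formal L-space.

The final statement follows because every summand of a formal L-space is an L-space, and because the class is closed under connected sum.
\end{proof}

\dcorol*

\begin{proof}
By Lemma \ref{lem:summand}, $Y$ is recurrent. Take $Z$, $A$ and $B$ from Lemma \ref{lem:cut}. We run the argument of Greene-Watson \cite{GW13} with these two cobordisms in place of two fillings.

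The closed manifold obtained by identifying the two ends of $B \cup_Y A$ has the same intersection form as $B \cup_Y A$, since $Z$ is an integer homology sphere. So $H_2(B \cup_Y A) \cong \Z^N$ by \cite{Don87}. The sublattices $H_2(A)$ and $H_2(B)$ are primitive, because $H_2(B, Y)$ and $H_2(A, Y)$ are free. Both have determinant $D$, because $H_1(A) = H_1(B) = 0$.

Write either of these lattices as $\Z^k \oplus \Lambda$, where $\Lambda$ contains no unit vector and has rank $\rho$. We claim that $\rho < D$. Let $T$ be the $N \times \rho$ matrix of the primitive embedding $\Lambda \subset \Z^N$, and choose $\rho$ independent rows of $T$. Deleting any one of them from $T$ leaves a matrix of rank $\rho$. Indeed, otherwise a standard basis vector would lie in $\Lambda \otimes \Q$, and hence in $\Lambda$. So each chosen row can be exchanged for an unchosen one, and $T$ has at least $\rho + 1$ non-zero maximal minors. By the Cauchy-Binet formula, $D = \det(T^{\mathsf T} T) \ge \rho + 1$.

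There are only finitely many positive definite integral lattices with determinant $D$ and rank less than $D$. Hence there is a constant $c(D)$ with the following property. For either of $H_2(A)$ and $H_2(B)$, every class of characteristic covectors modulo twice the lattice has a representative $\chi$ with $|\chi|^2 \le \operatorname{rank} + 4c(D)$. On the summand $\Z^k$, we take all entries of $\chi$ equal to $1$.

Since $H_1(A) = H_1(B) = 0$, these classes correspond under restriction to the $\mathrm{spin}^c$ structures $\mathfrak{s}$ on $Y$. Across a negative definite $\mathrm{spin}^c$ cobordism between rational homology spheres, the correction term increases by at least $(c_1^2 + b_2)/4$ \cite[Theorem 9.6]{OS03}. Applying this to $B$ and to $A$ gives
$$d(Y, \mathfrak{s}) - d(Z) \ge -c(D), \qquad d(Z) - d(Y, \mathfrak{s}) \ge -c(D)$$
for every $\mathfrak{s}$. We may therefore take $C(D) = 2c(D)$.
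\end{proof}

\end{document}
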